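\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Slower light in the same transparency window: a gain quadratic in the number of dressed ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study electromagnetically induced transparency (EIT) in an atom with $n=N+M$ ground states. RF/microwave fields couple $M$ of them on the probe side and $N$ on the control side. We show that constant fields, however they reshape the dispersion, cannot raise the delay-bandwidth product above that of standard EIT at large optical depth. Pulsed fields can. We construct a periodic sequence that makes the group velocity $(N-1)M+1$ times smaller than in standard EIT, with the same mean control intensity and the same transparency window. It uses a control pulse, blockaded by the optical depth, to move spin waves between subensembles prepared in different ground states. We also prove that no periodic, spatially uniform modulation gives a factor larger than $NM$. The optimal factor is therefore exactly $N$ when $M=1$, and is $n^2/4$ to leading order when both manifolds are dressed.
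\end{abstract}
\maketitle

\section{Introduction}

Electromagnetically induced transparency (EIT) lets a weak probe cross an optically thick sample of $\Lambda$ atoms with little loss and at a very small group velocity \cite{review,hau}. Weakening the control laser slows the probe further, but it narrows the transparency window in proportion. The capability of a slow light medium is therefore measured by the product of the delay $\tau$ and the usable bandwidth $B$ \cite{boyd}. If the resonant transmission without the control is $e^{-2d}$, this product grows only as $\sqrt d$. Gorshkov {\em et al.} showed that retrieval from a $\Lambda$ medium is governed by a kernel that does not depend on the control pulse \cite{gorshkov}. From that kernel, Nunn {\em et al.} found numerically a capacity of about $\sqrt d/3$ modes \cite{nunn}. An experiment at $2d\approx560$ reached a delay of 3.7 pulse widths \cite{geng}.

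The dispersion can be reshaped by coupling further ground states to the $\Lambda$ atom. One extra state on the control side produces a narrow dark resonance \cite{lukin}. Weatherall and Search \cite{ws} dressed both ground states with constant RF fields and obtained two tunable resonances inside the window. They predicted a group velocity nearly 100 times below that of standard EIT at the same control intensity, or about 10 times with dephasing. This reduction holds over a small part of the window, where the dispersion is strongly nonlinear.

The known ways past the $\sqrt d$ law add resources of other kinds. Some use separate spatial channels \cite{dutton,shi}. Others use field gradients or inhomogeneous lines, which give a capacity linear in the total optical depth \cite{nunn,hetet,afc}. General bounds for time-invariant structures are given in Refs.~\cite{miller,tutorial}. Modulating the control laser alone does not increase the information bandwidth \cite{campbell}. It has been noted that different sublevels can hold different modes \cite{qap}, as in the collective encoding of Ref.~\cite{brion}. This suggests a gain proportional to the number of sublevels, which is the best we know of for a homogeneous sample in uniform fields.

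Here we show that the gain from ground state dressing is in fact quadratic in the number of sublevels. We give a pulse sequence that achieves this for a continuous probe, and an upper bound that matches it to leading order. The bound is exact when only the control side is dressed. For a single $\Lambda$ system it gives the $\sqrt d$ law for forward delay with its sharp constant.

Section \ref{model} sets out the model. Section \ref{optical} treats constant fields, describes the pulse sequence, and states the upper bound. Section \ref{discussion} discusses the limitations. The two appendices contain the proofs for pulsed fields.

\section{The Model}\label{model}

The atom has an excited state $\ket a$, a probe manifold $\ket{b_1},\dots,\ket{b_M}$, and a control manifold $\ket{c_1},\dots,\ket{c_N}$. The probe, of Rabi frequency $2E(z,t)$, couples $\ket b\equiv\ket{b_1}$ to $\ket a$. The control, of Rabi frequency $\Omega_\mu(t)$, couples $\ket c\equiv\ket{c_1}$ to $\ket a$. No other optical fields are present. RF fields act within each manifold, and we assume that they can generate any unitary there. The five level atom of Ref.~\cite{ws} has $N=M=2$.

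We use the retarded time $t$ and a position $z\in[0,1]$. The RF and control fields do not depend on $z$. In the rotating frame, with $\hbar=1$, let $H_b(t)$ be the Hamiltonian of the probe manifold. Let $H_e(t)$ be that of the other $N+1$ states, including the control coupling $-(\Omega_\mu\ket a\bra c+\text{h.c.})/2$.

The atoms start in the probe manifold, where their density matrix obeys $\dot\rho_b=-i[H_b,\rho_b]$. To first order, the probe creates only the $(N+1)\times M$ block $\sigma$ of coherences between the other states and this manifold. All of these dephase at a rate $\kappa>0$, and the optical ones decay at a further rate $\gamma$. With $\Pi=\ket a\bra a$,
\begin{align*}
\partial_t\sigma&=-iH_e\sigma+i\sigma H_b-(\kappa+\gamma\Pi)\sigma+iE\ket a\bra b\rho_b,\\
\partial_zE&=i\gamma d\,\bra a\sigma\ket b .
\end{align*}
Thus $d$ is the amplitude optical depth when every atom is in $\ket b$.

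Put $\sigma=X\rho_b^{1/2}/\sqrt{\gamma d}$ and regard $X$ as a vector with $(N+1)M$ components. Since $\rho_b^{1/2}$ obeys the same equation as $\rho_b$, we obtain
\begin{subequations}\label{eom}
\begin{align}
\partial_tX&=-(\kappa+\gamma\Pi+\Lambda)X+i\sqrt{\gamma d}\,vE,\\
\partial_zE&=i\sqrt{\gamma d}\,v^\dagger X,
\end{align}
\end{subequations}
where $\Lambda X=iH_eX-iXH_b$ and $v=\ket a\bra b\rho_b^{1/2}$. Our upper bounds use only the properties
\begin{equation}\label{passive}
\Lambda+\Lambda^\dagger\ge0,\qquad vv^\dagger\le\Pi .
\end{equation}
They therefore also cover the unequal dephasing rates of Ref.~\cite{ws}. There $\rho_b=\mathbf I/2$, and the excess of each rate over $\kappa$ can be added to $\Lambda$.

Let $\|\cdot\|$ include the integral over $z$, and let $E_{\rm in}$ and $E_{\rm out}$ be the fields at $z=0$ and $z=1$. Equations (\ref{eom}) and (\ref{passive}) give
\begin{equation}\label{energy}
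(\partial_t+2\kappa)\|X\|^2+2\gamma\|\Pi X\|^2+|E_{\rm out}|^2\le|E_{\rm in}|^2 .
\end{equation}
If a source $F=\Pi F$ is added to $\partial_tX$, completing the square gives the same inequality with the $\gamma$ term removed and $\|F\|^2/2\gamma$ added on the right. We will also use the operator $(Jf)(z)=\int_0^zf$. It satisfies $J+J^\dagger=\ket1\bra1$, where $1$ is the constant function, so $\|(1+xJ)^{-1}\|\le1$ for $x\ge0$.

We take $\Lambda$ and $v$ to be piecewise continuous, bounded and periodic, with any period. The input $E_{\rm in}=e^{-i\omega t}$ then has a unique steady response. Its transmission amplitude is the time average
\begin{equation}
T(\omega)=\langle E_{\rm out}(t)e^{i\omega t}\rangle ,\qquad |T|\le1 .
\end{equation}
We say that a band of width $B$ is delayed by $\tau$ with efficiency $\eta$ if, after removal of a constant phase, $\Re[Te^{-i\omega\tau}]\ge\sqrt\eta$ throughout the band.

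\section{Optical properties of the multilevel system}\label{optical}

We begin with constant $\Lambda$ and $v$. Then $T=e^{id\tilde\chi}$, with the reduced susceptibility
\begin{equation}\label{chi}
\tilde\chi=i\gamma\,v^\dagger(\kappa-i\omega+\gamma\Pi+\Lambda)^{-1}v .
\end{equation}
For $N=M=2$ this is the susceptibility of Ref.~\cite{ws}, up to normalization and with $\omega=-\Delta_p$. Standard EIT is the case $N=M=1$, with delay $\tau_{\rm EIT}=d/w$, where $w=\Omega_\mu^2/4\gamma$. For $w\le\gamma$ and large $d$, its transmission approaches the $R=1$ member of the family
\begin{equation}\label{gauss}
G_R(\omega)=\exp\left(i\omega\tau-\kappa\tau-\frac{\omega^2\tau^2}{R^2d}\right).
\end{equation}
The window $G_R$ has the delay-bandwidth product
\begin{equation}\label{dbp}
B\tau=R\sqrt{2d\,[\ln(1/\eta)-2\kappa\tau]} .
\end{equation}

Constant fields cannot do better than $R=1$. Let $x=(\kappa-i\omega+\gamma\Pi+\Lambda)^{-1}v$. Taking the real part of $x^\dagger v$ gives
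\[
\Im\tilde\chi\ge\gamma\kappa|x|^2+\gamma^2|\Pi x|^2\ge\gamma\kappa|x|^2+|\tilde\chi|^2 .
\]
The same holds for the vector $x'$ defined with the adjoint matrix, and $|\partial_\omega\tilde\chi|=\gamma|x'^\dagger x|$. Hence we have the Schwarz--Pick type inequality
\begin{equation}
\Im\tilde\chi\ge|\tilde\chi|^2+\kappa|\partial_\omega\tilde\chi| .
\end{equation}

On a band delayed with efficiency $\eta$, the phase $\phi=d\,\Re\tilde\chi$ therefore obeys $\phi^2/d+\kappa|\phi'|\le\frac12\ln(1/\eta)$. By continuity, $\phi-\omega\tau$ stays in an interval of length $\pi$. Suppose $B\tau\ge2d^{1/4}$. By the mean value theorem, within $d^{1/4}/\tau$ of each band edge there is a point where $\phi'\ge\tau(1-\pi d^{-1/4})$. Comparing the phases at these two points yields
\begin{align}\label{static}
B\tau\le{}&\sqrt{2d\,[\ln(1/\eta)-2\kappa\tau(1-\pi d^{-1/4})]}\notag\\
&+2d^{1/4}+\pi .
\end{align}
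To leading order this is Eq.~(\ref{dbp}) with $R=1$, for any number of states. A hundredfold slowing by constant fields thus costs a hundredfold narrowing of the band, as it would if the control were simply weakened.

We now turn to pulsed fields. Call $\bra{c_k}X\ket{b_j}$ the content of position $(k,j)$. Position $(1,1)$ holds the usual EIT spin wave. The other positions with $k=1$ are pumped by the control laser, and we leave them empty. The $(N-1)M$ positions with $k\ge2$ are untouched by both lasers and will serve as shelves. We therefore have room for
\begin{equation}
R=(N-1)M+1
\end{equation}
spin waves. Set $\epsilon=(\ln d/d)^{1/6}$. Prepare an incoherent mixture with population $\epsilon$ in each $\ket{b_j}$ with $j\ge2$, and the remainder in $\ket b$. The optical depth of the majority is then $d_1=[1-(M-1)\epsilon]d$.

Time is divided into slots of length $\tau_0=d_1/w$, separated by pauses of length $\epsilon^2\tau_0$. In a slot the control is on and resonant, and the RF fields are off. In a pause the content of $(1,1)$ is exchanged with that of one shelf, the shelves being taken in cyclic order. Each spin wave is then active in one slot out of $R$. Light needs one slot of active time to cross the sample. Almost all of it is therefore shelved exactly once, and it emerges after
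\begin{equation}
\tau=R(1+\epsilon^2)\tau_0=R\,\tau_{\rm EIT}\,[1+O(\epsilon)] .
\end{equation}

For $M=1$ the exchange is an RF $\pi$ pulse. For $M>1$ the RF fields are not enough, because they act as $X\to U_cXU_b^\dagger$ and so move whole rows and columns. What we need is the reflection
\begin{equation}\label{reflect}
X\to X-2\ket\varphi\bra\varphi X\ket y\bra y ,
\end{equation}
where $\ket\varphi$ and $\ket y$ are any unit vectors in the control and probe manifolds. It is produced in three steps.
\begin{enumerate}
\item With the control off, apply RF rotations such that $U_c\ket\varphi=\ket c$ and $\rho_b^{1/2}U_b^\dagger\ket b\propto\ket y$. In the unrotated basis, the control now addresses the row $\varphi$. Only the column $y$ couples to the probe mode, with an optical depth $d'$ between $\epsilon d$ and $d_1$.
\item Apply a square control pulse of area $2\pi$ with $\Omega_\mu=2\gamma/\epsilon$. In the row $\varphi$, the columns orthogonal to $y$ complete a Rabi cycle and change sign. The column $y$ does not. Its optical coherence is collectively coupled to the forward mode, and this blocks the excitation.
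\item Undo the rotations, and reverse the sign of $\ket\varphi$ with the RF fields.
\end{enumerate}
The second step follows the logic of the Rydberg blockade gate \cite{jaksch}, with the optical depth in place of the interaction. Collective coupling to a cavity has been proposed in a similar way for operations on selected spin waves \cite{cox}.

With $\ket\varphi=(\ket{c_1}-\ket{c_k})/\sqrt2$ and $\ket y=\ket{b_1}$, the reflection exchanges $(1,1)$ and $(k,1)$. With $\ket\varphi=\ket{c_k}$ and $\ket y=(\ket{b_1}-\ket{b_j})/\sqrt2$, it exchanges $(k,1)$ and $(k,j)$. Applying the first, the second, and the first again exchanges $(1,1)$ and $(k,j)$. These control pulses raise the mean control intensity by a fraction of at most $3\pi/(\epsilon d_1)$, which tends to zero.

We can now state the main result, which is proved in Appendix A. {\em Fix $N\ge2$, $M\ge1$, $\kappa\tau>0$ and a constant $C$. Let the control in the slots have any strength $\Omega_\mu\le2\gamma$. Then, as $d\to\infty$, the full Eqs.~(\ref{eom}) give}
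\begin{equation}\label{main}
\big\langle|E_{\rm out}(t)e^{i\omega t}-G_R(\omega)|^2\big\rangle=O(\epsilon),
\end{equation}
{\em with $R=(N-1)M+1$, uniformly for $|\omega|\tau\le C\sqrt d$.}

Hence $T\to G_R$, and the modulation sidebands carry a vanishing share of the power. Averaging over the arrival time of a pulse removes the cross terms between its frequencies. On this average, any pulse in the band therefore emerges as if filtered by $G_R$, up to a fraction $O(\epsilon)$ of its energy. Since $\tau/R\to\tau_{\rm EIT}$, the width of the window is that of standard EIT with the same control. The phase is linear across it, and the group velocity is $R$ times smaller. Equivalently, at a given delay and efficiency, the band is $R$ times wider than Eq.~(\ref{static}) allows for any constant dressing.

Little more can be gained from other sequences. In Appendix B we prove the following bound. {\em For every periodic medium obeying Eqs.~(\ref{eom}) and (\ref{passive}), and all $B$ and $\tau$ with $B\tau\ge2$,}
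\begin{equation}\label{bound}
\left|\int_{-B/2}^{B/2}\!Te^{-i\omega\tau}\frac{d\omega}{B}\right|\le\int_{-B/2}^{B/2}\!|G_{NM}|\frac{d\omega}{B}+r ,
\end{equation}
{\em where, with an absolute implied constant,}
\begin{equation}
r=O\left(\frac1{\sqrt{\gamma\tau}}+\frac1d+\sqrt{\frac{NM+\ln B\tau}{B\tau}}\right).
\end{equation}
The bound allows any populations, and any RF and control amplitudes, phases and detunings. The remainder vanishes in the slow light regime, where $\gamma\tau\to\infty$ and $B\tau\propto\sqrt d\to\infty$.

The band average of $|G_R|$ increases strictly with $R$. The largest $R$ for which $G_R$ can be approached in this regime therefore satisfies
\begin{equation}\label{both}
(N-1)M+1\le R_{\max}\le NM .
\end{equation}
For $M=1$ the two sides agree. A train of RF $\pi$ pulses is then optimal for the band average at every bandwidth of order $\sqrt d/\tau$, including the dephasing loss $e^{-\kappa\tau}$. If $n$ ground states are divided between the manifolds in the best way, Eq.~(\ref{both}) becomes
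\begin{equation}
\left\lfloor\frac{(n-1)^2}{4}\right\rfloor+1\le R_{\max}\le\left\lfloor\frac{n^2}{4}\right\rfloor .
\end{equation}
Table \ref{tab} compares this with the optimum for a single populated state. From $n=5$ on, dressing both manifolds beats every sequence that dresses the control side alone. The five level atom of Ref.~\cite{ws} has $3\le R_{\max}\le4$.

\begin{table}
\caption{\label{tab}Factor by which the group velocity can be reduced without narrowing the window, in the limit $d\to\infty$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Number of ground states $n$ & 5 & 8 & 16\\ \hline
Optimum with constant fields & 1 & 1 & 1\\
Optimum with pulses and $M=1$ & 4 & 7 & 15\\
Achieved with both manifolds pulsed & 5 & 13 & 57\\
Upper bound & 6 & 16 & 64
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion and conclusion}\label{discussion}

Our results have several limitations. For $M>1$ the two sides of Eq.~(\ref{both}) differ by a factor smaller than $N/(N-1)$, and we have not closed this gap. The error in Eq.~(\ref{main}) falls slowly with $d$, so we do not claim that the quadratic gain is within reach of present samples. The case $M=1$ is more practical because it needs no blockade. With a weak control and short pauses, its amplitude error from the switching is at most $2\sqrt{2/d}$ (Appendix A). In either case the errors are averages over time, and a short pulse that straddles a pause can be distorted.

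Like Ref.~\cite{ws}, we have kept one excited state and one weak optical field. For the blockade step, this means that $\ket{b_2},\dots,\ket{b_M}$ should have no dipole coupling to $\ket a$. Selection rules can provide this. For example, the $D_1$ level $\ket{F'=2,m=2}$ of $^{87}$Rb couples to only three of the eight ground sublevels. Other excited levels, Doppler shifts, and relaxation within the probe manifold have not been included. Finally, Eq.~(\ref{bound}) assumes a homogeneous line and uniform fields. It does not constrain gradient or comb memories, whose linear scaling wins when $d\to\infty$ at fixed $n$.

In conclusion, constant dressing of the ground states trades bandwidth for delay at the same rate as standard EIT, while pulsed dressing increases the delay and keeps the bandwidth. The increase is counted by the coherences between the two manifolds, and its optimum is $n^2/4$ to leading order.

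\section{Appendix A}

Here we prove Eq.~(\ref{main}). We solve a reduced model exactly and then bound its distance from the solution of Eqs.~(\ref{eom}). Implied constants depend only on $N$, $M$, $\kappa\tau$ and $C$. The input is $E_{\rm in}=e^{-i\omega t}$.

Give each of the $R$ spin waves an amplitude $\mathcal S(z,t)$. In its active slots it obeys
\begin{equation}\label{reduced}
(\partial_t+\kappa)\mathcal S=w(\mathcal E-\mathcal S),\qquad\partial_z\mathcal E=-d_1(\mathcal E-\mathcal S),
\end{equation}
with $\mathcal E(0,t)=E_{\rm in}$. At all other times it decays at the rate $\kappa$. These equations imply
\begin{equation}\label{renergy}
\tau_0(\partial_t+2\kappa)\|\mathcal S\|^2+2d_1\|\mathcal E-\mathcal S\|^2+|\mathcal E_{\rm out}|^2=|E_{\rm in}|^2 .
\end{equation}

On a clock that runs only during the active slots, $e^{\kappa t}\mathcal E$ and $e^{\kappa t}\mathcal S$ obey time-invariant equations. Their Laplace transfer functions are $e^{-d_1zs/(s+w)}$ and $w/(s+w)$ times this. Expanding in powers of $w/(s+w)$, as in the stochastic theory of chromatography \cite{giddings}, gives
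\[
\mathcal E=\sum_{k\ge0}q_k(d_1z)\,a_k,\qquad\mathcal S=\sum_{k\ge0}q_k(d_1z)\,a_{k+1}.
\]
Here $q_k(x)=e^{-x}x^k/k!$ and $a_k=\mathbb E[e^{-\kappa t_k}E_{\rm in}(t-t_k)]$. The random variable $t_k$ is the real time, counted back from $t$, that contains an active time $\xi_1+\dots+\xi_k$. The $\xi_i$ are independent exponential variables of mean $1/w$. In particular $|a_k|\le1$, so $|\mathcal S|\le1$.

Fourier inversion and $1-\cos\alpha\ge2\alpha^2/\pi^2$ on $[-\pi,\pi]$ give
\begin{equation}\label{poisson}
q_k(x)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-x(1-\cos\alpha)}d\alpha\le\frac1{\sqrt{2x}} .
\end{equation}
From Eq.~(\ref{reduced}), $(1+d_1J)^{-1}\mathcal S=\mathcal S-\mathcal E+e^{-d_1z}a_0$. Both this function and $\mathcal E-\mathcal S$ are bounded pointwise by $\sum_k|q_k-q_{k-1}|=2\max_kq_k$, where $q_{-1}=0$. Integrating $\min(4,2/d_1z)$ over $z$, we find
\begin{equation}\label{smooth}
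\|\mathcal E-\mathcal S\|\le\delta,\qquad\|(1+d_1J)^{-1}\mathcal S\|\le\delta,
\end{equation}
with $\delta^2=2(1+\ln2d_1)/d_1=O(\epsilon^6)$. The second bound continues to hold while a spin wave is shelved.

{\em Slots.} Define a trial solution as follows. Each occupied position holds $-\sqrt{\tau_0}\,\mathcal S$, the field is $\mathcal E$, and
\[
\bra aX\ket b=i\sqrt{d_1/\gamma}\,(\mathcal E-\mathcal S).
\]
All other components are zero. Because $\Omega_\mu^2\tau_0=4\gamma d_1$, this satisfies Eqs.~(\ref{eom}) except for an optical source $F=i\sqrt{d_1/\gamma}\,(\partial_t+\kappa)(\mathcal E-\mathcal S)$.

The pair $(\partial_t+\kappa)(\mathcal E,\mathcal S)$ also solves Eq.~(\ref{reduced}). Its input has modulus $|\kappa-i\omega|$, and its initial spin wave has norm at most $w\delta$. Applying Eq.~(\ref{renergy}) to this pair gives
\begin{equation}\label{source}
\int_{\rm slot}\frac{\|F\|^2}{2\gamma}\,dt\le\tau_0\,\frac{w^2\delta^2+\kappa^2+\omega^2}{4\gamma^2}=O(\tau_0\delta^2).
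\end{equation}
We have used $w\le\gamma$, which implies $\gamma\tau_0\ge d_1$.

{\em Pauses.} Without input the exact evolution is a contraction, so errors simply add. The trial optical coherence has norm at most $\sqrt{\tau_0w/\gamma}\,\delta$. This is the cost of dropping it at the start of a pause or restoring it at the end. By Eq.~(\ref{energy}), the input that arrives during the pause changes $X$ by at most $\epsilon\sqrt{\tau_0}$. With no optical coherence and no input, the RF steps are exact.

It remains to treat the control pulse. Put $g=\gamma/\epsilon$, so that the pulse lasts $\pi/g\ll\epsilon^2\tau_0$, and omit the common factor $e^{-\kappa t}$. In each column, the optical coherence $P$ and the spin wave $S$ in the row $\varphi$ obey
\[
\dot P=-\gamma(1+d'J)P+igS,\qquad\dot S=igP,
\]
starting from $(P,S)=(0,S_0)$.

For a column orthogonal to $y$ we have $d'=0$. The undamped solution $(i\sin gt,\cos gt)S_0$ ends at $(0,-S_0)$. Its residual has norm $\gamma|\sin gt|\,\|S_0\|$, so the error is at most $2\epsilon\|S_0\|$.

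For the column $y$, let $Y=(1+d'J)^{-1}S_0$. The constant pair $(igY/\gamma,S_0)$ solves the first equation and leaves a residual $g^2Y/\gamma$ in the second. Including the mismatch in $P$ at both ends, the final state lies within $(2+\pi)\|Y\|/\epsilon$ of $(0,S_0)$. Now
\[
(1+d'J)^{-1}(1+d_1J)=\frac{d_1}{d'}+\left(1-\frac{d_1}{d'}\right)(1+d'J)^{-1}
\]
has norm at most $2/\epsilon$. Also, $S_0$ is a combination of the stored spin waves with a coefficient vector of norm at most one. Equation (\ref{smooth}) then gives $\|Y\|\le2\sqrt{R\tau_0}\,\delta/\epsilon$, and the error is $O(\sqrt{\tau_0}\,\delta/\epsilon^2)$. A whole pause therefore performs the intended exchange with an error $O(\epsilon\sqrt{\tau_0})$.

{\em Accumulated error.} Let $e_j$ be the distance between the exact and trial states at the start of slot $j$. The inequality (\ref{energy}) with a source, Eq.~(\ref{source}), and the estimate for a pause give
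\[
e_{j+1}\le e^{-\kappa\tau_0}e_j+O(\epsilon\sqrt{\tau_0}).
\]
The sequence is bounded and $\kappa\tau_0\to\kappa\tau/R>0$, so $e_j=O(\epsilon\sqrt{\tau_0})$. The same inequality gives $\int|E_{\rm out}-\mathcal E_{\rm out}|^2dt=O(\epsilon^2\tau_0)$ in each slot. Across a pause, $\|X\|=O(\sqrt{\tau_0})$ changes by $O(\epsilon\sqrt{\tau_0})$. By Eq.~(\ref{energy}), the energy emitted in the pause is then $O(\epsilon\tau_0)$.

{\em Output.} Now let $s=\kappa-i\omega$. At a time $u$ after the start of a slot,
\[
\mathcal E_{\rm out}e^{i\omega t}=\mathbb E\,e^{-s[\Theta+\ell(\tau-\tau_0)]} .
\]
Here $\Theta$ is the sum of a Poisson number of the $\xi_i$, that number having mean $d_1$. It has mean $\tau_0$ and variance $2\tau_0^2/d_1$. The integer $\ell$ counts the idle periods crossed, and $\ell=1$ when $\Theta-\tau_0<u<\Theta$. Averaged over $u$, the probability that $\ell\ne1$ is therefore at most $\mathbb E|\Theta-\tau_0|/\tau_0\le\sqrt{2/d_1}$.

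Setting $\ell=1$ thus costs at most $2\sqrt{2/d_1}$ in the mean and $4\sqrt{2/d_1}$ in the mean square. It leaves
\begin{equation}\label{finite}
\exp\left[-s(\tau-\tau_0)-\frac{s\tau_0}{1+s\tau_0/d_1}\right].
\end{equation}
For $|s|\tau_0=O(\sqrt d)$, the exponent is $-s\tau-\omega^2\tau_0^2/d_1+O(d^{-1/2})$. The expression therefore equals $G_R+O(\epsilon)$, which completes the proof of Eq.~(\ref{main}).

For $M=1$ at fixed $d$, all the other errors vanish as $w/\gamma$ and the relative length of the pauses go to zero. In that limit $T$ lies within $2\sqrt{2/d}$ of Eq.~(\ref{finite}).

\section{Appendix B}

Here we prove Eq.~(\ref{bound}). Light that enters before a time $t_0$ and leaves after it must be held in $X(t_0)$, and we bound the number of modes that can pass this way. The first step extends the control-independent kernel of Ref.~\cite{gorshkov} to arbitrary dressing. The use of singular values follows Ref.~\cite{nunn}, and the time and band projections follow Ref.~\cite{landau}.

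{\em Comparison with a reference medium.} Let $\mathcal L$ map the input before $t_0$ to $X(t_0)$. Let $\mathcal U$ map $X(t_0)$ to the later output. Both are contractions by Eq.~(\ref{energy}).

Let $\mathcal L_0$ and $\mathcal U_0$ be the same maps for Eq.~(\ref{reduced}), always active, with $\kappa=0$ and $w=d_1=d$. With $A=1+dJ$, that system reads
\[
\dot{\mathcal S}=-dA^{-1}(\mathcal S-E_{\rm in}1),
\]
and without input it emits $d\langle1,A^{-1}\mathcal S\rangle$. It is exponentially stable, since $J$ has spectrum $\{0\}$. The Lyapunov equations for $K=\mathcal U_0^\dagger\mathcal U_0$ and $\tilde K=\mathcal L_0\mathcal L_0^\dagger$, multiplied through by $A$ and $A^\dagger$, are
\begin{equation}\label{lyap}
KA+A^\dagger K=A\tilde K+\tilde KA^\dagger=d\ket1\bra1 .
\end{equation}

Return to Eqs.~(\ref{eom}) without input, and put $\beta=v^\dagger X$. Then $E=i\sqrt{\gamma d}\,J\beta$ and $|E_{\rm out}|^2=\gamma d|\langle1,\beta\rangle|^2$. The operator $K\ge0$ acts only on $z$, so it commutes with $\Lambda$, $\Pi$ and $v$. Equations (\ref{passive}) and (\ref{lyap}) then give
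\begin{align*}
\partial_t\langle X,KX\rangle&\le-2\gamma\langle\Pi X,K\Pi X\rangle-\gamma d\langle\beta,(KJ+J^\dagger K)\beta\rangle\\
&=-2\gamma\langle X,K(\Pi-vv^\dagger)X\rangle-|E_{\rm out}|^2\\
&\le-|E_{\rm out}|^2 .
\end{align*}
Integrating gives $\mathcal U^\dagger\mathcal U\le K\otimes\mathbf I$. The map $\mathcal L^\dagger$ is the output map of the adjoint equation run backward in time, which has $\Lambda^\dagger$ and $J^\dagger$ in place of $\Lambda$ and $J$. The same computation with $\tilde K$ gives $\mathcal L\mathcal L^\dagger\le\tilde K\otimes\mathbf I$.

If $\mathcal U^\dagger\mathcal U\le\mathcal U'^\dagger\mathcal U'$, then $\mathcal U=V\mathcal U'$ for a contraction $V$ \cite{douglas}. Hence there are contractions $V_1$ and $V_2$ with
\begin{equation}\label{factor}
\mathcal U(1-\Pi)\mathcal L=V_1\,[\mathcal U_0\mathcal L_0\otimes(1-\Pi)]\,V_2 .
\end{equation}
The projector $1-\Pi$ has rank $NM$.

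{\em The band average as a trace.} Let $\theta$ be the integral on the left of Eq.~(\ref{bound}). Let $\mathcal B$ project onto the band, $\mathcal W$ project onto the interval $(t_0-\tau,t_0)$, and $\mathcal D$ delay by $\tau$. The operator $Q=\mathcal W\mathcal B\mathcal W$ has $0\le Q\le1$ and trace $m=B\tau/2\pi$. Define
\[
Z(t_0)=\Tr(\mathcal D^\dagger\mathcal U\mathcal LQ).
\]

Let $h(u)$ be the impulse response of the medium at lag $u>0$, averaged over the time of the impulse. Then $T=1+\int_0^\infty h(u)e^{i\omega u}du$. Averaging $Z$ over $t_0$ and applying Parseval's theorem gives
\begin{align*}
\langle Z\rangle&=\int_{-\tau}^{\tau}h(\tau+u)\,\frac{\sin(Bu/2)}{\pi u}\,(\tau-|u|)\,du\\
&=\frac mB\int T(\omega)e^{-i\omega\tau}\psi(\omega)\,d\omega .
\end{align*}
Here $\psi$ is the indicator of the band convolved with the Fej\'er kernel $f(\nu)=(1-\cos\nu\tau)/\pi\tau\nu^2$. The constant term of $T$ does not contribute, because the triangle vanishes at $u=-\tau$.

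The fraction of the weight of $\psi$ that lies outside the band is
\[
\lambda=\frac1B\int f(\nu)\min(|\nu|,B)\,d\nu\le\frac{6+4\ln(B\tau/2)}{\pi B\tau},
\]
where we used $f\le\min(\tau/2\pi,2/\pi\tau\nu^2)$. Since $|T|\le1$,
\begin{equation}\label{trace}
|\theta-\langle Z\rangle/m|\le2\lambda .
\end{equation}
Similarly $\Tr Q^2=m(1-\lambda)$, so $\|(1-\mathcal B)\mathcal W\mathcal B\|_2^2=m\lambda$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\|\cdot\|_1$ for the trace norm. Split $Z=Z_e+Z_g$ by inserting $\Pi$ and $1-\Pi$ between $\mathcal U$ and $\mathcal L$.

{\em The excited state.} The Cauchy--Schwarz inequality gives
\[
|Z_e|\le\sqrt m\,\|\Pi\mathcal L\mathcal W\mathcal B\|_2\le\sqrt m\,\big(\|\Pi\mathcal L\mathcal B\|_2+\sqrt{m\lambda}\big).
\]
If $X_\omega$ is the steady response to $e^{-i\omega t}$, then $\|\Pi\mathcal L\mathcal B\|_2^2=\int_{-B/2}^{B/2}\|\Pi X_\omega(t_0)\|^2d\omega/2\pi$. The time average of Eq.~(\ref{energy}) gives $\langle\|\Pi X_\omega\|^2\rangle\le1/2\gamma$. Therefore
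\begin{equation}\label{excited}
|\langle Z_e\rangle|/m\le(2\gamma\tau)^{-1/2}+\sqrt\lambda .
\end{equation}

{\em The ground states.} The operator $\mathcal U_0\mathcal L_0$ has kernel $p(x+x')$, where $x>0$ and $x'>0$ are the times after and before $t_0$. Here $p$ is the density of the variable $\Theta$ of Appendix A, which now has mean 1 and variance $2/d$. By Eq.~(\ref{poisson}),
\[
p(u)=d\sum_{k\ge1}q_k(d)\,q_{k-1}(du)\le\sqrt{d/2}.
\]
The part $A_3$ of the kernel outside the unit square therefore has
\[
\|A_3\|_2^2\le2\int_1^\infty(u-1)p(u)^2du\le\sqrt{d/2}\;\mathbb E|\Theta-1|\le1 .
\]

The part inside the square is a time reflection followed by the filter $T_0(\nu)=\mathbb Ee^{i\nu\Theta}$, restricted to unit intervals. The modulus $|T_0|=\exp[-d\nu^2/(d^2+\nu^2)]$ decreases with $|\nu|$. Put $\nu_0=\pi m/NM$ and $\mu=|T_0(\nu_0)|$. Split $T_0$ into a part of modulus $\min(|T_0|,\mu)$ and a remainder of modulus $|T_0|-\mu$ supported in $|\nu|\le\nu_0$.

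The first part gives an operator $A_1$ with norm at most $\mu$. The remainder gives an operator $A_2$ that is an integral over the rank one kernels $e^{-i\nu(x+x')}$, each of unit trace norm. Hence $\|A_2\|_1\le\int_{-\nu_0}^{\nu_0}(|T_0|-\mu)\,d\nu/2\pi$. Inserting $A_1+A_2+A_3$ into Eq.~(\ref{factor}), we find
\begin{align}\label{ground}
|Z_g|&\le\mu m+NM\|A_2\|_1+\sqrt{NMm}\notag\\
&\le m\int_{-B/2}^{B/2}\left|T_0\left(\frac{\omega\tau}{NM}\right)\right|\frac{d\omega}B+\sqrt{NMm}.
\end{align}
Finally, $|T_0(\nu)|=e^{-\nu^2/d}+O(1/d)$ uniformly in $\nu$. Indeed, for $x=\nu^2/d\le d$ the difference is at most $x^2e^{-x/2}/d$, and for $x>d$ it is at most $e^{-d/2}$. Equations (\ref{trace}), (\ref{excited}) and (\ref{ground}) now give Eq.~(\ref{bound}) without the factor $e^{-\kappa\tau}$, for every $\kappa>0$.

{\em Dephasing.} For $0<\kappa'<\kappa$, the function $T(\omega-i\kappa')$ is the transmission of the same medium with dephasing $\kappa-\kappa'$. Thus $T$ is analytic and bounded by one for $\Im\omega>-\kappa$. Shift the contour that defines $\theta$ down by $\kappa'$. The horizontal segment gives $e^{-\kappa'\tau}$ times the value of $\theta$ for the less damped medium, which obeys the bound just proved. Each vertical segment contributes at most $B^{-1}\int_0^{\kappa'}e^{-x\tau}dx\le1/B\tau$. Letting $\kappa'\to\kappa$ completes the proof of Eq.~(\ref{bound}).

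\end{document}
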